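\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bE}{\mathbf E}
\newcommand{\sH}{\mathsf H}
\newcommand{\sT}{\mathsf T}
\newcommand{\se}{\mathsf e}
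\newcommand{\sv}{\mathsf v}
\newcommand{\st}{\mathsf t}
\newcommand{\av}[1]{\left\|#1\right\|_{\rm av}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator*{\Av}{Av}
\let\a=\alpha \let\b=\beta \let\d=\delta \let\e=\varepsilon
\let\g=\gamma \let\k=\kappa \let\l=\lambda \let\o=\omega
\let\s=\sigma \let\t=\tau \let\D=\Delta

\title[Oscillatory steady state and Kubo formula]{Oscillatory steady state and Kubo formula for periodically driven random walks among random conductances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a random walk on $\bbZ^d$ among i.i.d.\ uniformly elliptic conductances, driven by a weak time-periodic field. For $d\geq3$ and centrally symmetric fields, which include the usual alternating field, we show that the environment viewed from the particle has a unique absolutely continuous oscillatory steady state. Its density has finite moments of all orders, and we compute its linear response. In particular, the response of the mean velocity is given by Kubo's formula for the complex mobility matrix. We then consider the oscillatory steady state on a large torus, in any dimension. For the alternating field we prove that Kubo's formula holds when the field vanishes and the volume diverges at arbitrary relative speeds, uniformly over all frequencies. Hence the limits of weak field, infinite volume and zero frequency commute, and the Einstein relation is recovered at zero frequency.
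\end{abstract}

\maketitle

\section{Introduction}
Random walks among random conductances are a basic model of hopping transport in disordered solids. Such materials are usually probed by an alternating field: one applies a weak field of frequency $\o$ to a macroscopic sample, waits until the current has become periodic, and records its amplitude and phase. Linear response (LR) theory predicts that the outcome is described by the complex mobility matrix $\s(\o)$, which Kubo's formula expresses through equilibrium correlations.

Faggionato and Silvestri \cite{FSi} derived the LR in the oscillatory steady state (OSS) for Markov chains with finitely many states, and obtained $\s(\o)$ for random walks on a torus. They proposed the extension to random environments, observing that there both the existence of the OSS and its LR are delicate. In \cite{FSi} the field strength $\l$ tends to zero at fixed volume. One can afterwards let the volume diverge in the resulting formula (see \cite{FSa}), but the experiment corresponds to the opposite order of limits. This opposite order is the subject of the present paper.

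For a field which is constant in space and time much is known. The Einstein relation was obtained on the time scale $\l^{-2}$ in \cite{LR}, and in the steady state in \cite{FGS,GGN,GMP,MP}; see \cite{BX} for a recent quantitative version. For $d\geq 2$ the steady state is built from regeneration times, which exist because the walk is ballistic and keeps entering fresh territory. An alternating field produces no net velocity and brings the walk back over the region it has just crossed. It also destroys reversibility. Observed once per period, the process is a non-reversible, non-ballistic random walk in random environment. For such walks the available theory is perturbative. It starts with the work of Bricmont and Kupiainen \cite{BK} and deals with small time-independent perturbations of the simple random walk or of Brownian motion in $d\geq3$ \cite{BB,BZ,SZ}. An invariant measure was constructed by Fehrman \cite{Fe} for isotropic diffusions. In our problem the conductances need not be close to a constant, the field singles out a direction, and the rates depend on time.

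We now describe our results on $\bbZ^d$. Let $d\geq3$ and let the field be local and centrally symmetric. For $\l$ small we show that there is a unique OSS which is absolutely continuous w.r.t.\ the law of the environment. Its density has all positive and negative moments, it attracts the dynamics, and it is the limit of the OSS on large tori (Theorem \ref{th:OSS}). Its derivative at $\l=0$ is given by the infinite volume version of the formula of \cite{FSi} (Theorem \ref{th:LR}). For the alternating field the same holds in $d=1$. We do not know whether an absolutely continuous OSS exists in $d=2$, and the admissible range of $\l$ in Theorem \ref{th:OSS} depends on the period.

Our second group of results has neither of these restrictions. We consider the OSS on the torus of side $N$, in any dimension, and prove Kubo's formula for the mean velocity when $\l\to0$ and $N\to\infty$ at arbitrary relative speeds. This holds for every local periodic field. For the alternating field the convergence is uniform over \emph{all} frequencies $\o>0$ (Theorem \ref{th:Kubo}). This includes the regime $\o\ll\l^2$, in which the field dominates diffusion within a single period.

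Two arguments replace regeneration. The first one is a maximum principle which bounds the effect on the OSS of resampling the conductances in a ball (Proposition \ref{prop:resample}); it is in the spirit of the one-site comparison of Kalikow \cite{Ka}. The second one is an induction on scales for two-sided bounds on the Green function (Proposition \ref{prop:green}). As in \cite{BB,BZ} we work with exit laws from balls, but we only follow their first two moments. We estimate their fluctuations by an Efron--Stein inequality, as done for correctors in the reversible setting \cite{GO}.

\medskip
\noindent
{\bf Outline of the paper}: Section \ref{sec:model} defines the model. In Section \ref{sec:OSS} we state the results on $\bbZ^d$, and in Section \ref{sec:CM} those on the complex mobility matrix. Section \ref{sec:back} lists the known estimates that we use. Sections \ref{sec:crit} to \ref{sec:proofKubo} lead to the proof of Theorem \ref{th:Kubo}. Section \ref{sec:green} contains the induction on scales, and Section \ref{sec:proofOSS} the proofs of Theorems \ref{th:OSS} and \ref{th:LR}.

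\section{Periodically driven random walks among random conductances}\label{sec:model}

\subsection{Unperturbed random walk}
Fix $\k\in(0,1]$. An environment $\xi$ assigns a conductance $\xi_{x,y}=\xi_{y,x}\in[\k,1]$ to each nearest-neighbour edge of $\bbZ^d$. We call $\Xi$ the set of environments and $\cP$ a law on $\Xi$ making the conductances i.i.d. Expectation w.r.t.\ $\cP$ is written $\bE$ or $\cP[\cdot]$, while $\la\cdot,\cdot\ra$ and $\|\cdot\|$ refer to $L^2(\cP)$. We set $(\t_z\xi)_{x,y}:=\xi_{x+z,y+z}$, $B_R(x):=\{y\in\bbZ^d:|y-x|\leq R\}$ and $B_R:=B_R(0)$. The letter $e$ denotes a unit vector of $\bbZ^d$, and $\Av$ an arithmetic mean. A function on $\Xi$ is \emph{local} if it is bounded, measurable and depends on finitely many conductances. We call $\cQ$ the closure of the local functions in the uniform norm.

The unperturbed walk jumps from $x$ to $x+e$ at rate $\xi_{x,x+e}$. The environment viewed from the particle has generator
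\[
\cL f:=\sum_e\xi_{0,e}D_ef\,,\qquad D_ef:=f\circ\t_e-f\,,
\]
which is bounded and self-adjoint in $L^2(\cP)$. We write $S_s:=e^{s\cL}$, $\cE(f):=-\la f,\cL f\ra$ and
\[
\|f\|_{-1}:=\sup\{|\la f,h\ra|:\cE(h)\leq1\}\,.
\]
If $\|f\|_{-1}<\infty$, then $\cP[f]=0$ and, by the spectral theorem, $\|S_sf\|_{-1}\to0$ as $s\to\infty$. The local drift is $\varphi:=\sum_e\xi_{0,e}\,e$. Its components $\varphi_j=D_{e_j}\xi_{0,-e_j}$ satisfy $\|\varphi_j\|_{-1}<\infty$.

\subsection{Perturbed random walk}
A \emph{field} is a measurable function $g(t,\xi,e)\in[-1,1]$ which is periodic in $t\in\bbR$ with period $T=2\pi/\o$, and depends on $\xi$ only through the conductances in $B_\ell$, for a fixed $\ell\geq1$. Given $\l\in[-1,1]$, the perturbed walk $(X_t)$ has jump rates
\begin{equation}\label{rates}
r^\l_t(x,x+e):=\xi_{x,x+e}\exp\{\l g(t,\t_x\xi,e)\}\,.
\end{equation}
The main example is the \emph{alternating field} along a unit vector $v\in\bbR^d$,
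\begin{equation}\label{AC}
g(t,\xi,e)=\cos(\o t)\,e\cdot v\,.
\end{equation}

\begin{Definition}\label{def:sym}
Let $\check\xi_{x,y}:=\xi_{-x,-y}$. A field is centrally symmetric if, for some $t_0\in\bbR$, it holds $g(t+t_0,\check\xi,-e)=g(t,\xi,e)$ for all $t,\xi,e$.
\end{Definition}
The alternating field is centrally symmetric, with $t_0=T/2$.

\subsection{Oscillatory steady states}
The process $\t_{X_t}\xi$ has generator $\cL^\l_t:=\sum_er^\l_t(0,e)D_e$. We call $P^\l_{s,t}$ its transition operators. They map $\cQ$ into itself, as one sees from their series expansion.

\begin{Definition}
An OSS is a $T$--periodic family $(m_t)_{t\in\bbR}$ of probability measures on $\Xi$ with $m_sP^\l_{s,t}=m_t$ for $s\leq t$. Its mean instantaneous velocity is $m_t\big[\sum_er^\l_t(0,e)\,e\big]$.
\end{Definition}

Given $N\geq3$, let $\xi^N$ be the $N$--periodic environment which agrees with $\xi$ on the edges $\{x,x+e_j\}$ with $x\in[-N/2,N/2)^d$. The perturbed walk in $\xi^N$, projected on $\bbT^d_N=\bbZ^d/N\bbZ^d$, has a unique $T$--periodic family of marginals $\pi^N_{\l,t}(x)$, which is the object studied in \cite{FSi}. It defines a random OSS by
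\[
\pi^N_{\l,t}[f]:=\sum_{x\in\bbT^d_N}\pi^N_{\l,t}(x)f(\t_x\xi^N)\,,
\]
whose velocity we call $V^N_\l(t)$. We set $u^N_t(x):=N^d\pi^N_{\l,t}(x)$. By translation invariance, the mean of this OSS is
\begin{equation}\label{Qt}
Q_t[f]:=\bE\big[\pi^N_{\l,t}[f]\big]=\bE\big[u^N_t(0)f(\xi^N)\big]\,.
\end{equation}

\section{Linear response in the infinite volume oscillatory steady state}\label{sec:OSS}

\begin{Theorem}\label{th:OSS}
Suppose that $d\geq3$ and $g$ is centrally symmetric, or that $d=1$ and $g$ is the alternating field. Then there is $\l_0>0$ such that the following holds for $|\l|\leq\l_0$.
\begin{itemize}
\item[(1)] There is exactly one OSS $(\pi_{\l,t})$ with $\pi_{\l,t}\ll\cP$. Its densities $u_{\l,t}$ satisfy
\[
\sup_{|\l|\leq\l_0}\,\sup_t\,\bE[u_{\l,t}^{\,q}]<\infty\qquad\forall q\in\bbR\,.
\]
\item[(2)] Let $f$ be bounded and measurable, let $t\geq0$ and start the walk at the origin at time $0$. As $n\to\infty$, the quenched expectation of $f(\t_{X_{t+nT}}\xi)$ converges to $\pi_{\l,t}[f]$ in $\cP$--probability, and $\frac1n\sum_{k<n}f(\t_{X_{t+kT}}\xi)\to\pi_{\l,t}[f]$ almost surely.
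\item[(3)] For $f\in\cQ$ it holds $\lim_{N\to\infty}\bE\big|\pi^N_{\l,t}[f]-\pi_{\l,t}[f]\big|=0$.
\end{itemize}
\end{Theorem}

We call $V_\l(t)$ the velocity of this OSS. To describe the LR we set, following \cite{FSi},
\[
\psi_t(\xi):=\sum_e\xi_{0,e}\big(g(t,\t_e\xi,-e)-g(t,\xi,e)\big)\,,
\]
and we introduce
\begin{equation}\label{response}
\cR_tf:=\int_0^\infty\la\psi_{t-s},S_sf\ra\,ds\,,\qquad
\cK(t):=\cP\Big[\sum_e\xi_{0,e}\,g(t,\xi,e)\,e\Big]+\cR_t\varphi\,.
\end{equation}
Since $\cP[\psi_t]=0$, Lemma \ref{le:R} below shows that the improper integral converges whenever $\|f-\cP[f]\|_{-1}<\infty$.

\begin{Theorem}\label{th:LR}
In the setting of Theorem \ref{th:OSS}, let $f$ be a local function with $\|f-\cP[f]\|_{-1}<\infty$ (for $d\geq3$ every local function has this property). Then
\[
\partial_{\l=0}\,\pi_{\l,t}[f]=\cR_tf\,,\qquad\partial_{\l=0}V_\l(t)=\cK(t)\,,
\]
and the difference quotients converge uniformly in $t$.
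\end{Theorem}
Both theorems are proved in Section \ref{sec:proofOSS}.

\section{Complex mobility matrix}\label{sec:CM}
For the alternating field we have $\psi_t=-2\cos(\o t)\,\varphi\cdot v$. By the spectral theorem, \eqref{response} then reads
\begin{equation}\label{sigma}
\cK(t)=\Re\big(e^{i\o t}\s(\o)v\big)\,,\qquad
\s_{j,k}(\o):=2\,\bE[\xi_{0,e_1}]\,\d_{j,k}-2\la\varphi_j,(i\o-\cL)^{-1}\varphi_k\ra\,.
\end{equation}
Hence, for $d\neq2$, Theorem \ref{th:LR} identifies $\s(\o)$ as the complex mobility matrix of the infinite system. The next result holds in every dimension. Given a random $T$--periodic function $h$ we write
\[
\av{h}:=\bE\Big[\frac1T\int_0^T|h(t)|\,dt\Big]\,.
\]

\begin{Theorem}\label{th:Kubo}
Let $d\geq1$.
\begin{itemize}
\item[(1)] For every field $g$, not necessarily symmetric, it holds
\[
\lim_{(\l,N)\to(0,\infty)}\av{\l^{-1}V^N_\l(t)-\cK(t)}=0\,.
\]
\item[(2)] For the alternating field it holds
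\[
\lim_{(\l,N)\to(0,\infty)}\ \sup_{\o>0}\ \av{\l^{-1}V^N_\l(t)-\Re\big(e^{i\o t}\s(\o)v\big)}=0\,.
\]
\end{itemize}
\end{Theorem}
The proof is given in Section \ref{sec:proofKubo}.

\begin{Remark}
As $\o\to0$, $\s(\o)$ converges to the matrix $\s(0)$ obtained by setting $\o=0$ in \eqref{sigma}. This is the asymptotic covariance matrix of the unperturbed walk \cite{DFGW}. By Item (2), $\av{\l^{-1}V^N_\l(t)-\cos(\o t)\s(0)v}$ vanishes as $\l\to0$, $\o\to0$ and $N\to\infty$, in any order or simultaneously. This is the Einstein relation.
\end{Remark}

\section{Background estimates}\label{sec:back}
In Sections \ref{sec:back} to \ref{sec:proofKubo} the constants $c,C\in(0,\infty)$ depend only on $d,\k,\ell$, unless otherwise stated. In particular they do not depend on $T$.

Write $\bbP^0_x$, $\bbE^0_x$ and $p_t(x,y)$ for the law, the expectation and the symmetric heat kernel of the unperturbed walk. We use the following standard consequences of Delmotte's Gaussian bounds (see \cite{De} and \cite{Ba}). For all $\xi\in\Xi$ and $t\geq1$,
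\begin{gather}
p_t(x,y)\leq Ct^{-d/2}\,,\qquad p_t(x,y)\geq c\,t^{-d/2}\ \text{ if }|x-y|\leq2\sqrt t\,,\label{HK}\\
\bbE^0_x\big[e^{4|X_t-x|/\sqrt t}\big]\leq C\,,\qquad\bbP^0_x\Big(\sup_{s\leq t}|X_s-x|>R\Big)\leq Ct/R^2\,.\label{HK2}
\end{gather}
If $d\geq3$ and $S\geq2$, the Green function of the walk killed outside $B_S(y)$ satisfies
\begin{equation}\label{G0}
G^0_{B_S(y)}(x,y)\leq C(1+|x-y|)^{2-d}\,,\qquad G^0_{B_S(y)}(x,y)\geq c\,S^{2-d}\ \text{ if }|x-y|\leq S/2\,.
\end{equation}

On a time interval of length $h$, the law of the perturbed walk has a density $\cZ$ w.r.t.\ the law of the unperturbed one. By the Girsanov formula (cf.\ \cite[Section 3]{FSi}),
\begin{equation}\label{girs}
|\ln\cZ-\l\mathsf G|\leq C\l^2h\,,\qquad\bbE^0_x\big[e^{\theta\mathsf G}\big]\leq\exp\{C\theta^2e^{|\theta|}h\}\quad\forall\theta\in\bbR\,,
\end{equation}
where $\mathsf G$ is the sum of the values of $g$ over the jumps, minus its compensator under $\bbP^0_x$.

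Finally, let $F$ be a function of finitely many independent random variables, and let $F^{(i)}$ be its value when the $i$--th variable is resampled. By \cite[Theorem 2]{BBLM} and Jensen's inequality,
\begin{equation}\label{ES}
\bE\big[(F-\bE F)^4\big]\leq C\,\bE[\Gamma^2]\,,\qquad\Gamma:=\sum_i(F-F^{(i)})^2\,.
\end{equation}

\section{A criterion for linear response}\label{sec:crit}
Let $\mathsf B_tF:=\sum_e\xi_{0,e}\,g(t,\xi,e)D_eF$. Then $\cL^\l_tF=\cL F+\l\mathsf B_tF+O(\l^2\|F\|_\infty)$ and $\cP[\mathsf B_tF]=\la\psi_t,F\ra$. In particular $\|\psi_t\|_{-1}\leq C$. We set $\cR^s_tf:=\int_0^s\la\psi_{t-r},S_rf\ra\,dr$.

\begin{Lemma}\label{le:R}
Let $\|f\|_{-1}<\infty$. As $s\to\infty$, $\cR^s_tf$ converges uniformly in $t$ to a limit $\cR_tf$, and $\av{\cR_tf-\cR^s_tf}\leq C\|S_sf\|_{-1}$.
\end{Lemma}
\begin{proof}
Let $\hat\psi_k$ be the Fourier coefficients of $t\mapsto\psi_t$. The $k$--th Fourier coefficient of $t\mapsto\cR^s_tf$ is $\cP[\hat\psi_k\,\chi_k(-\cL)f]$, where $\chi_k(x):=\int_0^se^{-(ik\o+x)r}dr$. As $|x\chi_k(x)|\leq2$ for $x\geq0$, it is bounded by $2\|\hat\psi_k\|_{-1}\|f\|_{-1}$. By Parseval's identity,
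\[
\frac1T\int_0^T|\cR^s_tf|^2dt\leq C\|f\|_{-1}^2\,.
\]
Since $\cR^{s+s'}_tf-\cR^s_tf=\cR^{s'}_{t-s}S_sf$, we get convergence in $L^2(dt)$ and the stated bound. The $t$--derivative of $\cR^s_tf$ equals $\la\psi_t,f\ra-\la\psi_{t-s},S_sf\ra+\cR^s_t\cL f$, which is bounded in $L^2(dt)$ uniformly in $s$. Hence the convergence is uniform.
\end{proof}

We consider sequences $0\neq\l_n\to0$ in one of two situations: either the field is fixed, or it is the alternating field with an arbitrary frequency $\o_n$. The index $n$ is usually omitted. The role of the norm $\|\cdot\|_{-1}$ in the next lemma is as in \cite{MP}.

\begin{Lemma}\label{le:crit}
For each $n$ let $(m_t)$ be a possibly random OSS with parameter $\l_n$. Let $f\in\cQ$ with $\|f\|_{-1}<\infty$. Suppose that
\begin{itemize}
\item[(a)] $\av{m_t[F]-\cP[F]}\to0$ for all $F\in\cQ$;
\item[(b)] $\limsup_n|\l|^{-1}\av{m_t[S_sf]}\leq C'\|S_sf\|_{-1}$ for some $C'$ and all $s\geq0$.
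\end{itemize}
Then $\av{\l^{-1}m_t[f]-\cR_tf}\to0$. If (b) holds for the components of $\varphi$, then the velocity $V(t)$ of $(m_t)$ satisfies $\av{\l^{-1}V(t)-\cK(t)}\to0$.
\end{Lemma}
\begin{proof}
We first note that (a) extends to the functions $F_t:=g(t,\cdot,e)F$ with $F\in\cQ$. For the alternating field this is obvious. For a fixed field, $t\mapsto m_t[F]$ is uniformly Lipschitz, so (a) gives $\bE|m_t[F]-\cP[F]|\to0$ for every $t$ and $F\in\cQ$. We apply this to $F_t$ and integrate over $t$.

By differentiating $r\mapsto m_{t-r}[S_rf]$ we get
\[
\l^{-1}m_t[f]=\l^{-1}m_{t-s}[S_sf]+\int_0^sm_{t-r}[\mathsf B_{t-r}S_rf]\,dr+O(|\l|s\|f\|_\infty)\,.
\]
For fixed $s$, the difference between the integral and $\cR^s_tf$ vanishes in the norm $\av{\cdot}$. By (b) and Lemma \ref{le:R}, $\limsup_n\av{\l^{-1}m_t[f]-\cR_tf}\leq(C+C')\|S_sf\|_{-1}$, and we let $s\to\infty$. The last claim follows from $\sum_er^\l_t(0,e)e=\varphi+\l\sum_e\xi_{0,e}g(t,\xi,e)e+O(\l^2)$.
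\end{proof}

\section{Harnack inequality and resampling}\label{sec:harnack}
In this section $g$ is any field, $0<|\l|\leq1/(10d)$ and $\rho:=1/|\l|$. By a \emph{solution} we mean a bounded non-negative solution on $\bbZ^d$ of the forward equation
\begin{equation}\label{forward}
\partial_tu_t(x)=\sum_e\big[u_t(x+e)\,r^\l_t(x+e,x)-u_t(x)\,r^\l_t(x,x+e)\big]\,.
\end{equation}
Given $t$ and $h$, let $\hat\cZ_h$ be the Girsanov density of the time interval $[t-h,t]$, evaluated on the time reversal of the path $(X_s)_{s\in[0,h]}$. Since the unperturbed walk is reversible w.r.t.\ the counting measure, every solution satisfies
\begin{equation}\label{FK}
u_t(x)=\bbE^0_x\big[u_{t-h}(X_h)\hat\cZ_h\big]\,.
\end{equation}
As $\hat\cZ$ is a multiplicative functional, $h\mapsto u_{t-h}(X_h)\hat\cZ_h$ is a martingale under $\bbP^0_x$.

\begin{Lemma}\label{le:Z}
For $h\leq3\rho^2$ it holds $\bbE^0_x[\hat\cZ_h^{\pm2}]\leq C$. Moreover $\bbE^0_x[\hat\cZ_{\st}^2]\leq C$ for any stopping time $\st\leq3\rho^2$.
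\end{Lemma}
\begin{proof}
Let $1\leq s\leq s'\leq2s$, and let $\hat{\mathsf G}_{s,s'}$ be the value of $\mathsf G$ on the reversal of $(X_r)_{r\in[s,s']}$. By reversibility, Schwarz inequality, \eqref{girs} and \eqref{HK},
\[
\bbE^0_x\big[e^{\theta\hat{\mathsf G}_{s,s'}/\sqrt s}\big]
=\sum_y\bbE^0_y\big[e^{\theta\mathsf G/\sqrt s}\,p_s(X_{s'-s},x)\big]
\leq C(\theta)\sum_y\big(s^{-d/2}p_{s'}(y,x)\big)^{1/2}\,.
\]
The last sum is bounded, by \eqref{HK2} and Schwarz inequality with the weight $e^{|y-x|/\sqrt{s'}}$. We split $[1,h]$ into dyadic intervals $[s,s']$. The sum of the corresponding $\sqrt s$ is at most $C\rho$, so by convexity $\hat{\mathsf G}_{1,h}/\rho$ has bounded exponential moments of every order. The contribution of $[0,1]$ is bounded by a constant plus a Poisson variable. The first claim now follows from \eqref{girs}. It implies, by the strong Markov property and Jensen's inequality, that $\bbE^0_x[\hat\cZ_{3\rho^2}^2]\geq c\,\bbE^0_x[\hat\cZ_\st^2]$, whence the second claim.
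\end{proof}

\begin{Proposition}\label{prop:harnack}
Let $|x-y|\leq\rho$ and $t'-t\in[\rho^2,2\rho^2]$. Every solution on $[t-\rho^2,t']$ satisfies $u_t(x)\leq Cu_{t'}(y)$.
\end{Proposition}
\begin{proof}
By homogeneity it is enough to show that $u_{t'}(y)\leq1$ implies $u_t(x)\leq C$. For $s\in[t-\rho^2,t]$, \eqref{FK}, Lemma \ref{le:Z} and Schwarz inequality give $\bbE^0_y[u_s(X_{t'-s})^{1/2}]\leq C$. Hence, by \eqref{HK},
\begin{equation}\label{weakH}
\sum_{w\in B_\rho(x)}u_s(w)^{1/2}\leq C\rho^d\,.
\end{equation}
We conclude by a classical point-selection argument. Let $D(z,s):=\rho-\max\{|z-x|,\sqrt{t-s}\}$. Choose $(z,s)$ maximizing $D^{2d}u$ on $\{D\geq0\}$, and set $D_0:=D(z,s)$, $U:=u_s(z)$. As $\rho^{2d}u_t(x)\leq D_0^{2d}U$, it suffices to prove that $U^{1/2}\leq C(\rho/D_0)^d$.

By maximality, $u\leq4^dU$ on $B_{D_0/2}(z)\times[s-D_0^2/4,s]$. Let $h:=\e D_0^2$, with $\e\leq1/16$ a constant to be fixed. If $h<1$ the desired bound follows from \eqref{weakH}. Otherwise let $\st$ be the minimum of $h$ and the exit time from $B_{D_0/4}(z)$. Optional stopping, Lemma \ref{le:Z}, \eqref{HK}, \eqref{HK2} and \eqref{weakH} give
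\[
U^2\leq C\,\bbE^0_z\big[u_{s-\st}(X_\st)^2\big]\leq C\e U^2+Ch^{-d/2}U^{3/2}\rho^d\,.
\]
We fix $\e$ so that $C\e\leq1/2$, and the bound follows.
\end{proof}

Let $p^\l_{s,t}$ be the transition kernel of the perturbed walk. By Proposition \ref{prop:harnack}, and by \eqref{HK2}, \eqref{girs} and Schwarz inequality, respectively, we have
\begin{equation}\label{HKl}
p^\l_{s,s+\rho^2}(x,y)\leq C\rho^{-d}\,,\qquad\sum_yp^\l_{s,s+\rho^2}(x,y)\,e^{2|y-x|/\rho}\leq C\,.
\end{equation}
We can now compare the measure $Q_t$ of \eqref{Qt} with the law of the environment.

\begin{Proposition}\label{prop:resample}
Let $\mu:=\min\{\l^2T,|\l|N\}$ and $m\geq1$. If the event $\cB\subset\Xi$ depends only on the conductances in $B_{m\rho}$, then
\[
Q_t(\cB)\leq e^{C(m+\mu)}\,\cP(\xi^N\in\cB)\qquad\forall t\in\bbR\,.
\]
\end{Proposition}
\begin{proof}
The periodic extension $u$ of $u^N$ is a positive solution. By iterating Proposition \ref{prop:harnack}, $u_s(x)\leq C^ku_t(y)$ whenever $|x-y|\leq k\rho/2$ and $t-s\in[k\rho^2,2k\rho^2]$. Since $\min_yu_t(y)\leq1$, we get $u\leq e^{C(1+|\l|N)}$. This settles the case $\mu=|\l|N$.

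Let $\mu=\l^2T$, and let $\Lambda$ be the projection of $B_{m\rho+\ell+1}$ on the torus. By $T$--periodicity, the same iteration gives
\begin{equation}\label{chain}
u_s(x)\leq e^{C(m+\mu)}u_t(y)\qquad\forall x,y\in\Lambda\,,\ \forall s,t\in\bbR\,.
\end{equation}
Resample the conductances of the torus in the projection of $B_{m\rho}$, call $u'$ the new density and set $w:=u/u'$. At a site $x\notin\Lambda$ the functions $u$ and $u'$ satisfy the same equation \eqref{forward}, and therefore
\[
\partial_tw_t(x)=\sum_e\frac{u'_t(x+e)\,r^\l_t(x+e,x)}{u'_t(x)}\big(w_t(x+e)-w_t(x)\big)\,.
\]
The coefficients are positive and bounded. Hence, if the global minimum of the periodic function $w$ is attained at a site $x\notin\Lambda$, it is also attained (at earlier times) at all neighbours of $x$. So it is attained at some site of $\Lambda$. This minimum is at most $1$, because $u$ and $u'$ have the same total mass. Applying \eqref{chain} to both $u$ and $u'$ we get $u_t(0)\leq e^{C(m+\mu)}u'_t(0)$. It remains to note that $u'_t(0)$ has mean one and is independent of the event $\{\xi^N\in\cB\}$.
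\end{proof}

\section{Proof of Theorem \ref{th:Kubo}}\label{sec:proofKubo}
It is enough to verify the hypotheses of Lemma \ref{le:crit} for $m_t:=\pi^N_{\l,t}$ along sequences $\l_n\to0$, $N_n\to\infty$, with arbitrary frequencies $\o_n$ in the case of Item (2). Passing to a subsequence, we can assume that the parameter $\mu$ of Proposition \ref{prop:resample} is bounded or diverges. The second case can only occur in Item (2). We set $\bar Q:=\frac1T\int_0^TQ_t\,dt$.

\begin{Lemma}\label{le:ac}
There is $C'$, depending on the sequence, such that $\limsup_n\bar Q(A)\leq C'\cP(A)^{1/(d+1)}$ for every local event $A$.
\end{Lemma}
\begin{proof}
If $\mu$ is bounded, this follows from Proposition \ref{prop:resample} with $m=1$. So let $\mu\to\infty$, and write $E(s):=\l\cos(\o s)v$. We will show that the walk crosses order $\mu$ distinct cubes of side $\rho$ in a small fraction of a period, and that it is too unlikely under $\cP$ that many of them are atypical.

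Fix $p,\eta,\e\in(0,1]$ with $p\geq\cP(A)$, and $D,J,K\geq1$. Fix then $\d>0$, small in terms of $\eta$ and $K$, and set $m:=\lfloor\d\mu\rfloor$. Take $t$ with $|\cos(\o t)|\geq\eta$. We draw the environment with law $Q_t$, start the walk at the origin at time $t$, and set $x_k:=X_{t+k\rho^2}$ for $0\leq k\leq m$. The environment viewed from $x_k$ has law $Q_{t+k\rho^2}$. We tile $\bbZ^d$ by cubes of side $\lfloor\rho\rfloor$.

\smallskip
$\bullet$ We claim that in every environment, for $0\leq k<k+j\leq m$,
\begin{equation}\label{noreturn}
\bbP\big(x_k\text{ and }x_{k+j}\text{ lie in the same cube}\big)\leq Ce^{-c\eta^2j}\,.
\end{equation}
Fix $x$, let $s_0:=t+k\rho^2$ and $f_s(y):=e^{-E(t)\cdot(y-x)}p^\l_{s_0,s}(x,y)$. With $\a_i:=E(s)\cdot e_i$ and $\b_i:=E(t)\cdot e_i$, equation \eqref{forward} gives
\begin{multline*}
\frac12\frac{d}{ds}\|f_s\|_{\ell^2}^2=-\sum_{y,i}\xi_{y,y+e_i}\Big[\big(e^{\a_i/2}f_s(y)-e^{-\a_i/2}f_s(y+e_i)\big)^2\\
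-2\big(\cosh(\a_i-\b_i)-1\big)f_s(y)f_s(y+e_i)\Big]\,.
\end{multline*}
By the triangle inequality in $\ell^2$, this is at most $\big(-\k|E(s)|^2+C|E(s)-E(t)|^2\big)\|f_s\|_{\ell^2}^2$. Since $m\rho^2\leq\d T$, we have $|E(s)-E(t)|\leq2\pi\d|\l|$ for $s\in[t,t+m\rho^2]$. Hence, for $\d$ small, $\|f_s\|_{\ell^2}$ decays at rate at least $c\eta^2\l^2$. By \eqref{HKl}, $\|f_{s_0+\rho^2}\|_{\ell^2}\leq C\rho^{-d/2}$. Schwarz inequality on the cube containing $x$ now gives \eqref{noreturn}.

\smallskip
$\bullet$ Call a cube \emph{bad} if, among the sites $x$ within distance $D\rho$ from it, the fraction of those with $\t_x\xi\in A$ exceeds $2p$. As $\rho\to\infty$ and $N/\rho\to\infty$, the probability $q$ that a given cube is bad for $\xi^N$ tends to zero. Consider the sequences of $m$ cubes starting at the cube of the origin such that the distances between consecutive centres add up to at most $Km\rho$. There are at most $e^{CKm}$ of them. Let $\cB$ be the event that one of them contains at least $\e m$ distinct bad cubes. For $n$ large $\cB$ depends only on the conductances in $B_{2Km\rho}$, which are i.i.d.\ in $\xi^N$ if $\d\leq1/(10K)$. Among any $\e m$ distinct cubes there are $c(D)\e m$ whose states are independent. By Proposition \ref{prop:resample}, and since $\mu\leq2m/\d$,
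\[
Q_t(\cB)\leq e^{C(K+1/\d)m}\,q^{c(D)\e m}\longrightarrow0\,,
\]
uniformly in $t$.

\smallskip
$\bullet$ By \eqref{HKl}, the cubes of $x_0,\dots,x_{m-1}$ form one of the above sequences with probability at least $1-C/K$. For each cube there are at most $J$ indices $k<m$ such that $x_k$ lies in the cube and no $x_{k'}$ with $k+J\leq k'<m$ does. By \eqref{noreturn}, the expected fraction of indices $k<m$ with $x_k$ in a bad cube is therefore at most
\[
J\e+C\eta^{-2}e^{-c\eta^2J}+C/K+Q_t(\cB)\,.
\]
If $x_k$ is not in a bad cube, then by \eqref{HKl} the conditional probability that $\t_{x_{k+1}}\xi\in A$ is at most $CD^dp+C/D$. We have thus bounded $\frac1m\sum_{k=1}^mQ_{t+k\rho^2}(A)$. We average over $t\in[0,T]$, the times with $|\cos(\o t)|<\eta$ contributing at most $\eta$, and get
\[
\limsup_n\bar Q(A)\leq CD^dp+C/D+J\e+C\eta^{-2}e^{-c\eta^2J}+C/K+\eta\,.
\]
Let $\e\to0$, then $J,K\to\infty$, then $\eta\to0$. Finally take $D=p^{-1/(d+1)}$ and $p\downarrow\cP(A)$.
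\end{proof}

We next use the entropy balance. Write $\pi_t(x)$ for $\pi^N_{\l,t}(x)$ and set $I_t:=\sum_{x,e}\big(\sqrt{\pi_t(x+e)}-\sqrt{\pi_t(x)}\big)^2$. From $\ln y\leq2(\sqrt y-1)$ and the symmetry of the conductances,
\[
\frac d{dt}\sum_x\pi_t(x)\ln\pi_t(x)\leq2\sum_{x,e}r^\l_t(x,x+e)\sqrt{\pi_t(x)}\Big(\sqrt{\pi_t(x+e)}-\sqrt{\pi_t(x)}\Big)\leq-\k I_t+C|\l|\sqrt{I_t}\,.
\]
By periodicity, $\frac1T\int_0^TI_t\,dt\leq C\l^2$. As $m_t[D_eH]=\sum_x(\pi_t(x-e)-\pi_t(x))H(\t_x\xi^N)$, Schwarz inequality gives
\begin{equation}\label{grad}
\av{m_t[D_eH]}\leq C|\l|\,\bar Q\big[H^2+H^2\circ\t_e\big]^{1/2}\qquad\forall H\in\cQ\,.
\end{equation}

\smallskip\noindent
$\bullet$ {\bf Hypothesis (a).} We can take $F$ local. Let $F_R:=\Av_{x\in B_R}F\circ\t_x$. Since $F-F_R$ is a finite sum of gradients of local functions, \eqref{grad} gives $\av{m_t[F-F_R]}\to0$. Moreover $\av{m_t[F_R]-\cP[F]}\leq\bar Q\big[|F_R-\cP[F]|\big]$. By Lemma \ref{le:ac} and the law of large numbers, this vanishes as $n\to\infty$ and then $R\to\infty$.

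\smallskip\noindent
$\bullet$ {\bf Hypothesis (b).} The function $F:=S_s\varphi_j=\varphi_j+\cL\int_0^sS_r\varphi_j\,dr$ has the form $\sum_{i=1}^dD_{e_i}H_i$ with $H_i\in\cQ$. By \eqref{grad} and (a), any such representation gives
\begin{equation}\label{rep}
\limsup_n|\l|^{-1}\av{m_t[F]}\leq C\sum_i\|H_i\|\,.
\end{equation}
For $\e>0$ let $U_\e:=(\e+\sum_iD_{e_i}D_{-e_i})^{-1}$. This operator maps $\cQ$ into itself and commutes with translations. Hence also $F=\sum_iD_{e_i}H'_i$, where
\[
H_i':=D_{-e_i}U_\e F+\big(\e U_\e H_i-\cP[H_i]\big)\,.
\]
The term in brackets vanishes in $L^2(\cP)$ as $\e\to0$, by ergodicity. Moreover $\sum_i\|D_{-e_i}U_\e F\|^2\leq\la F,U_\e F\ra\leq\|F\|_{-1}\cE(U_\e F)^{1/2}$, which implies $\|D_{-e_i}U_\e F\|\leq\|F\|_{-1}$. Using the functions $H'_i$ in \eqref{rep} we get (b). By Lemma \ref{le:crit} and \eqref{sigma}, Theorem \ref{th:Kubo} is proved. \qed

\section{Green function estimates in dimension $d\geq3$}\label{sec:green}
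In this section $d\geq3$ and $g$ is centrally symmetric. From now on constants may also depend on $T$. They never depend on $\l$, nor on the parameter $M$ of the induction.

\subsection{The induction}
Let $\bbS:=\bbR/T\bbZ$, with its uniform probability $d\theta$. Let $Z_n=(Y_n,\theta_n)\in\bbZ^d\times\bbS$ be the position of the walk after its $n$--th jump, together with the time of that jump modulo $T$. In a fixed environment $(Z_n)$ is a time-homogeneous Markov chain, whose law we denote by $\bbP_z$. Since the rates are bounded from above and from below, we have the following ellipticity property:
\begin{equation}\label{ell}
\parbox{0.82\textwidth}{given $Z_0=(x,\theta)$, the law of $Z_1$ has a density with values in $[c,1/c]$ w.r.t.\ the uniform probability on $\{x+e:|e|=1\}\times\bbS$.}
\end{equation}
Let $\sH_y\geq0$ be the hitting time of $y$ by $(Y_n)$, let $\sT_\Lambda$ be its exit time from $\Lambda$, and let $G_\Lambda(z,y)$ be the expected number of visits to $y$ before $\sT_\Lambda$. For $S\geq2$ we define $W_S(y)$ as the smallest $W\geq1$ such that, for all $z=(x,\theta)$,
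\begin{gather*}
G_{B_S(y)}(z,y)\leq W(1+|x-y|)^{2-d}\,,\\
\bbP_z(\sH_y<\sT_{B_S(y)})\geq W^{-1}S^{2-d}\quad\text{ if }|x-y|\leq S/2\,.
\end{gather*}
It depends only on the conductances in $B_{S+\ell}(y)$.

\begin{Proposition}\label{prop:green}
There is $\l_0>0$ such that $\sup_{|\l|\leq\l_0}\sup_{S\geq2}\bE[W_S(0)^q]<\infty$ for all $q\geq1$.
\end{Proposition}

Given $R\geq1$, an \emph{$R$--step} from $z=(x,\theta)$ consists in choosing $w$ uniformly in $B_R(x)$ and running the chain until it leaves $B_{10R}(w)$. We call $K_R$ its transition kernel and $\D$ its displacement, so that $9R\leq|\D|\leq12R$. Let
\[
A_R:=\frac{\bE\int\bbE_{(0,\theta)}[\D\otimes\D]\,d\theta}{\bE\int\bbE_{(0,\theta)}[|\D|^2]\,d\theta}\,.
\]
Let $\cM$ be the set of symmetric matrices $A$ with trace one and eigenvalues in $[\frac{0.9}d,\frac{1.1}d]$. For $A\in\cM$ we write $\D_Af:=\sum_{i,j}A_{i,j}\partial_i\partial_jf$, $|y|_A:=(y\cdot A^{-1}y)^{1/2}$ and
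\[
\mathsf q_A(y):=\big(y,\ y\otimes y-|y|^2A\big)\,,\qquad\se_R(z;A):=\big|\bbE_z[\mathsf q_A(\D/R)]\big|\,.
\]
The function $\se_R$ is bounded, and Lipschitz in $A$. The components of $\mathsf q_A$, and $|y|_A^{2-d}$ for $y\neq0$, are annihilated by $\D_A$. By Taylor's formula, for smooth $f$,
\begin{multline}\label{taylor}
\Big|K_Rf(z)-f(x)-\tfrac12\bbE_z[|\D|^2]\,\D_Af(x)\Big|\\
\leq C\se_R(z;A)\big(R|\nabla f(x)|+R^2|\nabla^2f(x)|\big)+CR^3\sup_{|y-x|\leq12R}|\nabla^3f(y)|\,.
\end{multline}

For $\l=0$, \eqref{G0} gives $W_S(y)\leq C_*$ for all $S$ and $\xi$. We fix $p:=1000d$ and $C_0:=(2C_*)^p$. The induction hypothesis is
\[
\cH(M):\qquad\bE[W_S(0)^p]\leq C_0S\quad\forall S\in[2,M]\,,\qquad A_R\in\cM\quad\forall R\in[1,M]\,.
\]
We first deduce from $\cH(M)$ that $\se_R$ is small with polynomially small probability of failure, and then improve this probability to a stretched exponential. Together with an estimate on traps, this gives a much stronger bound on $W_S$ up to scale $2M$.

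\subsection{Fluctuations of the exit law}
We abbreviate $\se_r(z):=\se_r(z;A_r)$.

\begin{Lemma}\label{le:A}
There is $r_*$ such that, under $\cH(M)$ and for $r_*\leq r\leq M/20$,
\[
\cP\Big(\sup_{z\in B_r\times\bbS}K_r\se_r(z)>r^{-1/40}\Big)\leq r^{-1/40}\,.
\]
\end{Lemma}
\begin{proof}
Let $\e:=1/100$, and let $\cG$ be the event that $W_{4r}(y)\leq r^\e$ and $W_{20r}(y)\leq r^\e$ for all $y\in B_{12r}$. By $\cH(M)$, $\cP(\cG^c)\leq Cr^{-8d}$. Write $G_w$ for the Green function of $B_{10r}(w)$. On $\cG$, for $w\in B_{2r}$,
\begin{equation}\label{Gw}
G_w((x,\theta),y)\leq r^\e(1+|x-y|)^{2-d}\,,\qquad G_w((w,\theta),y)\geq c\,r^{2-d-\e}\ \text{ if }y\in B_{2r}(w)\,.
\end{equation}
Given a function $h$, let $\sv_h(y)$ be the variance of $h(y+e,\theta)$ when $(e,\theta)$ is uniformly distributed. By \eqref{ell}, the variance of $h(Z_1)$ given $Z_0=(y,\theta)$ is at least $c\,\sv_h(y)$. Also by \eqref{ell}, its mean changes by at most $C\sv_h(y)^{1/2}$ if we change $\theta$ or the environment. In particular, if $h$ is harmonic for $(Z_n)$ in $B_{10r}(w)$, the orthogonality of martingale increments gives
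\begin{equation}\label{energy}
\sum_yG_w(z,y)\,\sv_h(y)\leq C\|h\|_\infty^2\qquad\forall z\,.
\end{equation}
Let $\mathsf q$ be a component of $\mathsf q_{A_r}$. For $w\in B_r$ let $h_w$ be the harmonic function in $B_{10r}(w)$ with boundary values $\mathsf q(\cdot/r)$, so that $|h_w|\leq C$. We set $z:=(0,\theta)$ and $F:=\Av_{w\in B_r}h_w(z)$, and regard $\theta$ as an additional independent uniform variable. Then $F$ has mean zero. For the linear components this follows from Definition \ref{def:sym}, and for the quadratic ones from the definition of $A_r$.

\smallskip
$\bullet$ We first show that
\begin{equation}\label{stat}
\bE\Big[\Av_{w\in B_r}\sv_{h_w}(y)\Big]\leq Cr^{-2+\e}\qquad\forall y\in B_r\,.
\end{equation}
For each multi-index $\a$ of order at most two, let $h^\a$ be the harmonic function in $B_{10r}$ with boundary values $(\cdot/r)^\a$. The polynomial $\mathsf q((\cdot+w)/r)$ is a combination of these monomials with bounded coefficients. By translation invariance, the l.h.s.\ of \eqref{stat} is therefore at most $Cr^{-d}\sum_\a\bE\big[\sum_{x\in B_{2r}}\sv_{h^\a}(x)\big]$. On $\cG$ the inner sum is at most $Cr^{d-2+\e}$, by \eqref{energy} and \eqref{Gw}. On $\cG^c$ it is at most $Cr^d$. This proves \eqref{stat}.

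\smallskip
$\bullet$ We now estimate the quantity $\Gamma$ of \eqref{ES}. Only $Cr^d$ conductances are relevant. Let $\cG^*$ be the event that $\cG$ holds for $\xi$ and for each environment obtained by resampling one of them. Its complement has probability at most $Cr^{-7d}$. As $\Gamma\leq Cr^d$ always, the complement contributes at most $Cr^{-5d}$ to $\bE[\Gamma^2]$.

Resample the conductance of an edge $b$, and mark the new quantities by a prime. In $B_{10r}(w)$ the kernel changes only on a set $I_b$ of bounded diameter. By the resolvent identity,
\[
|h_w'(z)-h_w(z)|\leq C\sum_{y\in I_b}G'_w(z,y)\,\sv_{h_w}(y)^{1/2}\,.
\]
The two chains agree until they hit $I_b$. Hence on $\cG^*$, for $y\in I_b$,
\[
G'_w(z,y)\leq r^\e\sum_{y'\in I_b}G_w(z,y')\leq Cr^\e G_w(z,y)\,.
\]
In the last step we used \eqref{ell} and the fact that two points $y,y'$ of a lattice ball are joined inside the ball by a path of length $|y-y'|_1$ (perform first the moves which approach the centre). Resampling $\theta$ changes $h_w(z)$ by at most $C\sv_{h_w}(0)^{1/2}$, and $G_w(z,0)\geq1$. So on $\cG^*$
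\[
\Gamma\leq Cr^{2\e}\Av_{w\in B_r}\sum_yG_w(z,y)^2\,\sv_{h_w}(y)\,.
\]
By \eqref{Gw} and \eqref{energy} this is at most $Cr^{3\e}$. Separating the sites with $|y|\leq r^{2/3}$, it is also at most
\[
Cr^{3\e-2/3}+Cr^{4\e}\,\Sigma\,,\qquad\Sigma:=\Av_{w\in B_r}\sum_{|y|\leq r^{2/3}}(1+|y|)^{4-2d}\,\sv_{h_w}(y)\,.
\]
The two bounds together give $\Gamma^2\leq Cr^{6\e-4/3}+Cr^{7\e}\Sigma$ on $\cG^*$. By \eqref{stat} and $d\geq3$, $\bE[\Sigma]\leq Cr^{2/3-2+\e}$. Hence \eqref{ES} and translation invariance yield
\begin{equation}\label{fourth}
\bE\int\se_r(y,\theta)^4\,d\theta\leq Cr^{-4/3+8\e}\qquad\forall y\in\bbZ^d\,.
\end{equation}

$\bullet$ Finally, consider an $r$--step from any $z\in B_r\times\bbS$. It can end at a given site $y$ only if $10r<|y-w|\leq10r+1$, which happens for a fraction at most $C/r$ of the centres $w$. By \eqref{Gw} and \eqref{ell}, on $\cG$ the law of its endpoint has density at most $Cr^{1-d+\e}$ w.r.t.\ the counting measure times $d\theta$. Therefore, by \eqref{fourth},
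\[
\bE\Big[\sup_{z\in B_r\times\bbS}K_r(\se_r^4)(z)\Big]\leq Cr^{1+\e}\,r^{-4/3+8\e}+C\cP(\cG^c)\leq Cr^{-1/5}\,.
\]
By the inequalities of Jensen and Markov, the probability in the statement is at most $Cr^{-1/10}$.
\end{proof}

\subsection{Stretched exponential bounds}
We set $\d:=1/(400d)$ and $a:=\d/200$.

\begin{Lemma}\label{le:B}
There is $R_*$ such that, under $\cH(M)$, for $R_*\leq R\leq2M$ and $r\in[R^{1-2\d},R^{1-\d}]$,
\[
\cP\Big(\sup_\theta\se_R((0,\theta);A_r)>R^{-a}\Big)\leq e^{-R^a}\,.
\]
\end{Lemma}
\begin{proof}
For $R_*$ large, Lemma \ref{le:A} applies to $r$. Set $A:=A_r\in\cM$ and
\[
L:=R/r\,,\quad\eta:=r^{-1/40}\,,\quad J:=\lceil L^{1/100}\rceil\,,\quad D:=RL^{-1/20}\,,\quad D_1:=RL^{-1/10}\,.
\]
Note that $R^\d\leq L\leq R^{2\d}$ and $\eta\leq L^{-2d}$. Cover $B_{11R}$ by $CL^d$ balls $B_r(w)$, with $w$ in a sublattice of mesh of order $r$. Call such a ball \emph{bad} if $K_r\se_r>\eta$ somewhere on $B_r(w)\times\bbS$. This event has probability at most $\eta$ and depends only on the conductances in $B_{30r}(w)$. We split the balls into boundedly many classes of independent ones. The probability of having more than $J$ bad balls is then at most $C(CL^d\eta)^{J/C}\leq e^{-J}\leq e^{-R^a}$.

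From now on the environment has at most $J$ bad balls, with centres $w_j$. We start the chain at $(0,\theta)$, fix $w\in B_R$ and set $\sT:=\sT_{B_{10R}(w)}$. There is $s\in[0,5JD]$ with $\big||w_j|-s\big|\geq2D$ for all $j$. Let $\st_0:=\sT_{B_s}$. Then $\st_0<\sT$, and $|Y_{\st_0}-w_j|\geq D$ for all $j$. From time $\st_0$ we cut the trajectory into successive $r$--steps, ending at times $\st_1<\st_2<\cdots$, and we set $z_k:=Z_{\st_k}$, $y_k:=Y_{\st_k}$. Let $\nu$ be the first $k$ such that $\st_k\geq\sT$ or $|y_k-w_j|\leq D_1$ for some $j$. It is integrable, since $\nu\leq\sT$.

For $k<\nu$ the site $y_k$ lies in a ball which is not bad. So the conditional mean of $\se_r(z_{k+1})$ is at most $\eta$, and
\[
\bbE\Big[\sum_{k<\nu}\se_r(z_k)\Big]\leq C+\eta\,\bbE[\nu]\,.
\]
For $k<\nu$ the conditional mean of $|y_{k+1}|^2-|y_k|^2$ is at least $81r^2-CRr\,\se_r(z_k)$. Summing over $k$, and using that $\eta L$ is small, we get $\bbE[\nu]\leq CL^2$. Suppose now that $\D_Af=0$ and $|\nabla^if|\leq CD_1^{-i}$ for $i=1,2,3$, at all points $y$ with $|y|\leq12R$ and $\min_j|y-w_j|\geq D_1/2$. As $r/D_1=L^{-9/10}$, \eqref{taylor} gives
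\begin{equation}\label{almost}
\big|\bbE[f(y_\nu)-f(y_0)]\big|\leq CL^{-9/10}(1+\eta L^2)+CL^2L^{-27/10}\leq CL^{-7/10}\,.
\end{equation}
We first take $f(y)=(D_1/|y-w_j|_A)^{d-2}$. This function is positive, it is at most $CL^{-1/20}$ at $y_0$, and it is at least $c$ within distance $D_1$ from $w_j$. Summing over $j$ we get $\bbP(\st_\nu<\sT)\leq CJL^{-1/20}$. On the complementary event $|y_\nu-Y_\sT|\leq24r$. We then take as $f$ a component of $\mathsf q_A(\cdot/R)$, for which $|f(y_0)|\leq CJD/R$. By \eqref{almost},
\[
\big|\bbE[\mathsf q_A(Y_\sT/R)]\big|\leq CJL^{-1/20}\leq CR^{-\d/25}\leq R^{-a}\,.
\]
It remains to average over $w$.
\end{proof}

Integrating the bound of Lemma \ref{le:B} over the environment and $\theta$, we get $|A_R-A_r|\leq CR^{-a}$. Given $R_*\leq R\leq R'\leq2M$, we iterate the map $x\mapsto x^{1-\d}$ starting from $R'$, until we reach some $R''\in[R,R^{1/(1-\d)})$. Both $A_{R''}$ and $A_R$ can then be compared with $A_r$ for $r=R^{1-\d}$. Summing the errors, we obtain under $\cH(M)$ that
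\begin{gather}
|A_{R'}-A_R|\leq CR^{-a}\qquad\text{for }R_*\leq R\leq R'\leq2M\,,\label{cauchy}\\
\cP\Big(\sup_\theta\se_R((0,\theta);A_M)>CR^{-a}\Big)\leq e^{-R^a}\qquad\text{for }R_*\leq R\leq M\,.\label{regular}
\end{gather}

\subsection{Traps}
For $x,y\in\Lambda$ we set
\[
\phi_\Lambda(x,y):=\inf_\theta\,\bbE_{(x,\theta)}\big[(1+\sH_y)^{-1};\ \sH_y<\sT_\Lambda\big]\,.
\]
This is non-decreasing in $\Lambda$, and it is at least $c$ if $x,y$ are neighbours. By the strong Markov property and $1+m+n\leq(1+m)(1+n)$, we have $\phi_\Lambda(x,y)\geq\phi_\Lambda(x,w)\phi_\Lambda(w,y)$.

\begin{Lemma}\label{le:trap}
There is $n_*$ such that, under $\cH(M)$, for $n\geq n_*$ and $1\leq R\leq\min\{4M,\exp(n^{1/10})\}$,
\[
\cP\Big(\min_{x,y\in B_R}\phi_{B_{2R}}(x,y)<e^{-n^{5/4}}\Big)\leq e^{-n^{4/3}}\,.
\]
\end{Lemma}
\begin{proof}
Let $s_k:=2^kn^{1/10}$. If $R<10ns_0$ it is enough to follow a lattice path, which gives $\phi_{B_{2R}}\geq e^{-Cn^{11/10}}$. Otherwise let $m$ be the largest integer with $10ns_m\leq R$. Then $m\leq2n^{1/10}$ and $10s_m\leq M$.

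For $s\in\{s_0,\dots,s_m\}$ call a site $w$ \emph{$s$--open} if $W_{4s}(y)\leq s$ and $W_{10s}(y)\leq s$ for all $y\in\Lambda:=B_{5s}(w)$, and \emph{$s$--closed} otherwise. This depends only on the conductances in $B_{16s}(w)$. By $\cH(M)$, a site is $s$--closed with probability at most $s^{-20d}\leq n^{-2d}$. Let $w$ be $s$--open and $x',x''\in B_s(w)$. From $x'$ the chain hits $x''$ before $\sT_\Lambda$ with probability at least $cs^{1-d}$, while the mean of $\sT_\Lambda$ is at most $Cs^3$. By Schwarz inequality,
\begin{equation}\label{open}
\phi_{B_{5s}(w)}(x',x'')\geq c\,s^{2-2d-3}\geq s^{-3d}\,.
\end{equation}

Fix $x,y\in B_R$. For $k\leq m$ let $\Lambda_k$ be the set of the sites of $\lfloor s_k/(4\sqrt d)\rfloor\bbZ^d$ within distance $50ns_k$ from $\{x,y\}$. It has at most $Cn^d$ elements. Splitting them into boundedly many independent classes, we see that more than $n^{3/2}$ of them are $s_k$--closed with probability at most $e^{-n^{3/2}}$. By a union bound, outside an event of probability $e^{-n^{4/3}}$ this happens for no $x,y,k$. We work outside this event, and we join $x$ to $y$ by a randomly chosen polygon.

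Let $U_0,\dots,U_m$ be independent, with $U_k$ uniform in the ball of $\bbR^d$ of radius $ns_k$, and let $v_k:=U_0+\dots+U_k$. The vertices of the polygon are
\[
x,\ x+v_0,\ \dots,\ x+v_m,\ y+v_m,\ \dots,\ y+v_0,\ y\,.
\]
We assign level $k$ to the segments $[x+v_k,x+v_{k+1}]$ and $[y+v_k,y+v_{k+1}]$, and level $m$ to the middle segment. A segment of level $k$ has length at most $40ns_k$. Given $(U_i)_{i\neq k}$, it is a fixed segment translated by $U_k$. Hence it passes within distance $s_k$ from a given point with probability at most $Cn^{1-d}\leq Cn^{-2}$. The probability that, for some $k$, a segment of level $k$ passes within distance $s_k$ from an $s_k$--closed site of $\Lambda_k$ is thus at most $Cn^{1/10}n^{3/2}n^{-2}<1$.

We fix a polygon for which this does not happen, and round its vertices to lattice points. Each segment of level $k$ is covered by $Cn$ applications of \eqref{open}, where $\ln s_k\leq n^{1/10}$. The first and the last segment are covered by $Cn^{11/10}$ nearest-neighbour steps. All the sets involved lie in $B_{2R}$. Therefore $-\ln\phi_{B_{2R}}(x,y)\leq Cn^{6/5}\leq n^{5/4}$.
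\end{proof}

\subsection{Proof of Proposition \ref{prop:green}}
We claim that, under $\cH(M)$, for all $S\in[2,2M]$ and all $n$ larger than a constant,
\begin{equation}\label{tail}
\cP\big(W_S(0)>e^{3n^{5/4}}\big)\leq2e^{-n^{4/3}}\,.
\end{equation}
Set $\zeta:=e^{n^{5/4}}$ and $R_0:=n^{4/a}$, and let $D$ be a large constant fixed below. We will use the following remark. Suppose that $\phi_\Lambda(0,x)\geq1/\zeta$ for some $\Lambda$ and $x$, and that $\bbP_{(x,\theta)}(\sH_0<\sT_{B_S})\leq1/2$ for all $\theta$. Then from the origin the chain reaches $x$ within $2\zeta$ steps with probability at least $1/(2\zeta)$. So, with probability at least $1/(4\zeta)$, it visits the origin at most $2\zeta$ times before $\sT_{B_S}$. By the Markov property,
\begin{equation}\label{diag}
\sup_zG_{B_S}(z,0)\leq C\zeta^2\,.
\end{equation}

If $S\leq2DR_0$ we apply Lemma \ref{le:trap} twice. With $R=S/2$ it gives the lower bound required in the definition of $W_S(0)$. With $R=2S$ it gives \eqref{diag}, by taking $x\notin B_S$. As $S$ is at most polynomial in $n$, \eqref{tail} follows.

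Let now $S>2DR_0$. Set $A:=A_M$, $\g:=a/4$ and $R(x):=|x|^{1-\g}$. By \eqref{regular}, outside an event of probability at most $\sum_{|x|\geq R_0}\exp(-|x|^{a/2})\leq e^{-n^{4/3}}$, we have
\[
\se_{R(x)}((x,\theta);A)\leq CR(x)^{-a}\qquad\text{for all }\theta\text{ and }R_0\leq|x|\leq S\,.
\]
We also discard the event of Lemma \ref{le:trap} with $R=DR_0$. Consider the chain which performs an $R(x)$--step when it is at $x$, and the barriers
\[
f_\pm(x):=|x|_A^{2-d}\mp|x|_A^{2-d-\g/2}\,.
\]
We have $\mp\D_Af_\pm(x)\geq c|x|^{-d-\g/2}$. So in \eqref{taylor} the term containing $\D_A$ has modulus at least $c|x|^{2-d-5\g/2}$, while the r.h.s.\ is at most $C|x|^{2-d-3\g}$. Hence, for $n$ large, $f_+$ is superharmonic and $f_-$ is subharmonic for this chain on $\{R_0\leq|x|\leq S\}$. Both functions are comparable to $|x|^{2-d}$ for $|x|\geq R_0/2$. Moreover, during a step from $x$ the walk stays within distance $|x|/10$ from $x$.

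Stopping the chain when $|x|<R_0$ or $|x|>S$ and using $f_+$, we get
\[
\bbP_{(x,\theta)}(\sH_0<\sT_{B_S})\leq C(R_0/|x|)^{d-2}\qquad\text{for }|x|\geq R_0\,.
\]
We fix $D\geq2$ so that this is at most $1/2$ for $|x|\geq DR_0/2$. Then \eqref{diag} holds, and therefore $G_{B_S}((x,\theta),0)\leq C\zeta^2R_0^{d-2}(1+|x|)^{2-d}$.

For the lower bound let $R_0\leq|x|\leq S/2$, and stop the chain when its norm is less than $R_0$ or larger than $0.9S$. Up to that time the walk does not leave $B_S$. Since $A\in\cM$, we have $|x|_A\leq\frac23|y|_A$ for $|y|\geq0.9S$, and so $f_-(x)-\sup_{|y|\geq0.9S}f_-(y)\geq cS^{2-d}$. Hence the walk enters $B_{R_0}$ before $\sT_{B_S}$ with probability at least $cS^{2-d}$. From any point of $B_{R_0}$ it hits the origin before leaving $B_{2DR_0}\subset B_S$ with probability at least $1/\zeta$. This completes the proof of \eqref{tail}.

Since $4/3>5/4$, we deduce from \eqref{tail} that, with constants $C(q)$ independent of $M$ and $\l$,
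\begin{equation}\label{moments}
\cH(M)\ \Longrightarrow\ \bE[W_S(0)^q]\leq C(q)\qquad\forall S\in[2,2M]\,,\ \forall q\geq1\,.
\end{equation}
Fix $M_0\geq R_*$ so large that $C(p)\leq C_0M_0$, and that the r.h.s.\ of \eqref{cauchy} is at most $1/(20d)$ for $R=M_0$. For $\l=0$ we have $W_S\leq C_*$ and, by lattice symmetry, $A_R=\mathrm{Id}/d$. For $S,R\leq M_0$ these quantities only involve the chain killed outside a fixed ball, whose exit time has uniform exponential tails by \eqref{ell}. So they are continuous at $\l=0$, uniformly in $\xi,S,R$. Hence there is $\l_0>0$ such that, for $|\l|\leq\l_0$, $\cH(M_0)$ holds and $|A_{M_0}-\mathrm{Id}/d|\leq1/(20d)$. For such $\l$ and $M\geq M_0$, \eqref{moments} and \eqref{cauchy} show that $\cH(M)$ implies $\cH(2M)$. Thus $\cH(M)$ holds for every $M$, and the proposition follows from \eqref{moments}. \qed

\section{Proof of Theorems \ref{th:OSS} and \ref{th:LR}}\label{sec:proofOSS}
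We construct the OSS from its periodic approximations, as done by Lawler \cite{La} for balanced walks.

\begin{Lemma}\label{le:torus}
In the setting of Theorem \ref{th:OSS} there is $\l_0>0$ such that, for each $q\in\bbR$, $\bE[u^N_t(0)^q]$ is bounded uniformly in $N$, $t$ and $|\l|\leq\l_0$.
\end{Lemma}
\begin{proof}
Write $u$ for $u^N$. By periodicity and the bounds on the rates,
\begin{equation}\label{near}
u_s(x)\leq Cu_t(y)\qquad\text{for }|x-y|\leq1\text{ and all }s,t\,.
\end{equation}
In particular we can assume that $N$ is large.

\smallskip
$\bullet$ Let $d\geq3$, $S:=N/10$ and $|y-y'|\leq S/4$. The variables $W_{2S}(y)$ and $W_S(y')$, computed in $\xi^N$, have the same laws as in $\xi$. On the torus, consider the successive excursions of $(Z_n)$ which begin upon entering $B_{S/4}(y)$ and end upon leaving $B_{2S}(y)$. Apart from an initial stretch, all visits to $y$ take place during these excursions. Given the past, an excursion makes on average at most $CW_{2S}(y)S^{2-d}$ visits to $y$, and at least $W_S(y')^{-1}S^{2-d}$ visits to $y'$. On the other hand, the asymptotic number of visits to $y$ per unit time is $\frac1T\int_0^T\pi^N_{\l,s}(y)\sum_er^\l_s(y,y+e)\,ds$, which is comparable to $N^{-d}u_t(y)$ by \eqref{near}. Hence
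\[
u_t(y)\leq C\,W_{2S}(y)\,W_S(y')\,u_t(y')\,.
\]
Any two sites of the torus are joined by a bounded number of moves of length at most $S/4$. By Proposition \ref{prop:green} and H\"older's inequality, $u_t(x)/u_t(y)$ is thus bounded in every $L^q$, uniformly in $x,y$. Since $\Av_xu_t(x)=1$, we have $1/u_t(0)=\Av_xu_t(x)/u_t(0)$ and, by Jensen's inequality, $u_t(0)\leq\Av_xu_t(0)/u_t(x)$. The claim follows.

\smallskip
$\bullet$ Let $d=1$ and $E(t):=\l\cos(\o t)v$. In this case there is an exact conservation law. A bar denotes the average over a period. The current $J_t(x):=\xi^N_{x,x+1}\big(e^{E(t)}u_t(x)-e^{-E(t)}u_t(x+1)\big)$ satisfies $\partial_tu_t(x)=J_t(x-1)-J_t(x)$, so $\bar J:=\overline{J(x)}$ does not depend on $x$. The function $\chi(t):=2\int_0^t\sinh E(s)\,ds$ is periodic and bounded by $C|\l|$. Writing $e^E=\chi'+e^{-E}$ and integrating by parts in time, we get
\[
\bar J/\xi^N_{x,x+1}=\Phi(x)-\Phi(x+1)\,,\qquad\Phi(x):=\overline{e^{-E}u(x)-\chi J(x-1)}\,.
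\]
Summing over the torus we find that $\bar J=0$, and hence that $\Phi$ is constant. By \eqref{near}, for $\l$ small $\Phi(x)$ is comparable to $u_t(x)$. As $\Av_xu_t(x)=1$, we conclude that $c\leq u\leq C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:OSS}]
Along a subsequence $u^N_0(0)$ converges weakly in $L^2(\cP)$. For $F\in\cQ$ we have $F(\xi^N)-F(\xi)\to0$ uniformly, and $Q_t[F]=Q_0[P^\l_{0,t}F]$. Hence, along the same subsequence, $u^N_t(0)$ converges weakly for every $t$, and the limits $u_{\l,t}$ are the densities of an OSS $(\pi_{\l,t})$. For $q\geq1$ or $q<0$ the functional $u\mapsto\bE[u^q]$ is convex and lower semicontinuous on non-negative functions. So the bounds of Lemma \ref{le:torus} pass to the limit. In particular $\pi_{\l,t}$ is equivalent to $\cP$.

We next use the classical argument of Kozlov \cite{Ko}. The Markov operator $\Pi:=P^\l_{0,T}$ is a contraction of $L^2(\pi_{\l,0})$, and $p^\l_{0,T}(0,x)\geq c$ for $|x|\leq1$. If $\Pi f=f$, then $\sum_x\pi_{\l,0}\big[p^\l_{0,T}(0,x)(f\circ\t_x-f)^2\big]=0$. So $f$ is translation invariant, and hence constant. Moreover $\Pi=c\,\mathrm{Id}+(1-c)\Pi'$ for a contraction $\Pi'$, and the binomial formula shows that $\Pi^{n+1}-\Pi^n\to0$ in norm. As the range of $\mathrm{Id}-\Pi$ is dense in the orthogonal complement of the constants,
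\begin{equation}\label{mix}
\Pi^nf\to\pi_{\l,0}[f]\quad\text{ in }L^2(\pi_{\l,0})\,,\text{ and so in }\cP\text{--probability}\,.
\end{equation}
This gives the uniqueness in Item (1) and, when applied to $P^\l_{0,t}f$, the first claim in Item (2). The same argument shows that $\pi_{\l,t}$ is ergodic for $P^\l_{t,t+T}$, so that the second claim follows from Birkhoff's theorem.

For Item (3) we can take $t\geq0$. Let $F_n:=\Pi^nP^\l_{0,t}f-\pi_{\l,t}[f]\in\cQ$. Then $\pi^N_{\l,t}[f]-\pi_{\l,t}[f]=\pi^N_{\l,0}[F_n]$. By \eqref{Qt} and Lemma \ref{le:torus}, $\limsup_N\bE|\pi^N_{\l,0}[F_n]|\leq C\|F_n\|$. This vanishes as $n\to\infty$ by \eqref{mix}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:LR}]
We can assume that $\cP[f]=0$. If $d\geq3$, the ellipticity of the conductances gives $\|f\|_{-1}^2\leq C\sum_xG(x)\la f,f\circ\t_x\ra$, where $G$ is the Green function of the simple random walk. For $f$ local the sum has finitely many non-zero terms, so that $\|f\|_{-1}<\infty$.

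The density $u_t:=u_{\l,t}$ is bounded in $L^2(\cP)$ and solves $\partial_tu_t=(\cL^\l_t)^*u_t$. Therefore
\[
\frac12\frac d{dt}\|u_t\|^2=\la u_t,\cL^\l_tu_t\ra\leq-\cE(u_t)+C|\l|\,\cE(u_t)^{1/2}\,.
\]
By periodicity $\int_0^T\cE(u_t)\,dt\leq C\l^2$, and hence
\begin{equation}\label{Hminus}
\int_0^T\pi_{\l,t}[F]^2\,dt\leq C\l^2\|F\|_{-1}^2\qquad\forall F\in L^2(\cP)\,.
\end{equation}
This gives hypothesis (b) of Lemma \ref{le:crit}. It also gives hypothesis (a), because $\|u_t\|\leq C$ and the range of $\cL$ is dense among the functions of mean zero. Thus $\l^{-1}\pi_{\l,t}[f]\to\cR_tf$ in $L^1(dt)$. The $t$--derivative of $\l^{-1}\pi_{\l,t}[f]$ equals $\l^{-1}\pi_{\l,t}[\cL f]+O(1)$, which is bounded in $L^2(dt)$ by \eqref{Hminus}. So the convergence is uniform in $t$.

It remains to treat the velocity. We have $\l^{-1}V_\l(t)=\l^{-1}\pi_{\l,t}[\varphi]+\pi_{\l,t}[h_t]+O(\l)$, with $h_t:=\sum_e\xi_{0,e}g(t,\xi,e)e$. As $t\mapsto u_t$ is Lipschitz in $L^2(\cP)$, the bound on $\int_0^T\cE(u_t)dt$ implies that $\sup_t\cE(u_t)\to0$. The functions $h_t$ are uniformly bounded and depend only on the conductances in $B_\ell$. Comparing $h_t$ with its spatial average over $B_R$, we get
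\[
|\pi_{\l,t}[h_t]-\cP[h_t]|\leq CR\,\cE(u_t)^{1/2}+CR^{-d/2}\,.
\]
Letting $\l\to0$ and then $R\to\infty$, we conclude that $\l^{-1}V_\l(t)\to\cK(t)$ uniformly in $t$.
\end{proof}

\end{document}
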